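\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\PSL}{\mathrm{PSL}_{2}(\mathbb{C})}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\pf}[1]{\noindent\emph{Proof of \ref{#1}.}}
\newcommand{\done}[1]{\hfill\fbox{\ref{#1}}\medskip}

\begin{document}
\title{Triple Points and the Turnover Core}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rafalski proved that a totally geodesic turnover in an orientable hyperbolic
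$3$--orbifold either covers an embedded $2$--orbifold or lies in a small suborbifold of
bounded volume, its ``turnover core,'' and that each type of turnover has only finitely
many cores. We give a simpler proof of the full statement, with the same constants. The
main observation is that every double line of the turnover passes through a triple
point, which makes the image rigid. Poincar\'e duality then determines the complementary
pieces, and the same observation gives finiteness directly.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

A sphere with three punctures has no hyperbolic moduli, and neither does a sphere with
three cone points. When the cone points have orders $p,q,r$ with
$\frac1p+\frac1q+\frac1r<1$, the latter is the \emph{hyperbolic turnover} $\cT(p,q,r)$.
Its fundamental group is a triangle group and its area is
$2\pi(1-\frac1p-\frac1q-\frac1r)$. A turnover that crosses itself in a hyperbolic
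$3$--orbifold severely restricts the geometry around it. This is the content of the
following theorem of Rafalski \cite[Theorem 1.1]{R1}, of which we give a new proof.

\begin{theorem}\label{T:Main}
Let $Q$ be a complete orientable hyperbolic $3$--orbifold, let $\cT=\cT(p,q,r)$ be a
compact hyperbolic turnover, and let $f\colon\cT\to Q$ be a totally geodesic immersion
that covers neither an embedded turnover nor an embedded triangle with mirrored sides.
There is a finite, possibly empty, family $\{\cT_i\}$ of disjoint, embedded, totally
geodesic hyperbolic turnovers and triangles with mirrored sides in $Q$ such that:
\begin{enumerate}
\item No $\cT_i$ meets $f(\cT)$.
\item The family has fewer than $84(1-\frac1p-\frac1q-\frac1r)$ members.
\item Every cone point of a turnover $\cT_i$ has order in
$\{2,3,\dots,9,p,q,r,2p,2q,2r\}$.
\item Every angle of a triangle $\cT_i$ is $\pi/n$ for some $n$ in the same set.
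\item The component $Q'$ of $Q-\bigcup_i\cT_i$ containing $f(\cT)$ has as its metric
closure a small hyperbolic $3$--orbifold with totally geodesic, possibly empty, boundary.
Its volume satisfies $\Vol(Q')<H\cdot\Area(\cT)$, where $H=1.199678\ldots$ is the
positive root of $x=\coth x$. When the boundary is empty, $\Vol(Q')<\Area(\cT)$.
\end{enumerate}
For each triple $(p,q,r)$, only finitely many orbifolds $Q'$ occur.
\end{theorem}

The orbifold $Q'$ is called the \emph{turnover core}. Since $\Area(\cT)<2\pi$, one
obtains Rafalski's Turnover Theorem.

\begin{corollary}
An orientable hyperbolic $3$--orbifold of volume at least $2\pi$ that contains an
immersed hyperbolic turnover also contains an embedded turnover or an embedded triangle
with mirrored sides.
\end{corollary}

The subject goes back to a question of Martin \cite[Problem 3.70]{Kirby}: must the
invariant plane of a triangle subgroup of a Kleinian group be disjoint from its other
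translates? Martin \cite{Martin} proved that it must for the types $(2,3,p)$.
Counterexamples of other types occur in the tetrahedral groups, whose triangle subgroups
are studied in \cite{Maclachlan,R1,R3}. Theorem \ref{T:Main} limits the size of every
counterexample.

The proof in \cite{R1}, the only earlier one known to us, adapts an idea of Cooper
\cite{Cooper}: cut $Q$ along $f(\cT)$ and estimate each piece. The pieces are identified
by means of Dunbar's hierarchy theorem \cite{Dunbar} and a drilling argument, which
requires a hyperbolic structure on the complement of a geodesic. Their volumes are
bounded by three separate isoperimetric inequalities. The cone orders come from the
collar theorem of Gehring and Martin \cite{GM} and from Singerman's tables
\cite{Singerman}. Finiteness comes from the J\o rgensen--Thurston description of
orbifolds of bounded volume, together with Meyerhoff's tube estimate.

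We keep the plan of cutting along $f(\cT)$, but need none of these results. A turnover
has no simple closed geodesic, so a line along which two lifts of $f(\cT)$ cross is
itself crossed by a third lift. At such a triple point, the angles between the three
double lines are measured inside the turnover, where they cannot vary, and they determine
the dihedral angles. We use this observation twice. Its infinitesimal form says that a
first cohomology group of $f(\cT)$ vanishes. By duality the same is true of the boundary
of each complementary piece, which excludes tubes, non-rigid cusps and non-rigid
hyperbolic boundary all at once (Section \ref{S:Complement}). Its discrete form says that
generators of $\pi_1(Q')$ can be taken from a finite list (Section \ref{S:Proof}). The
volume bounds then follow from one integration, and the cone orders from J\o rgensen's
inequality and the Riemann--Hurwitz formula. Three-dimensional topology, in the form of
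the standard Fact \ref{F:Top}, is needed only to prove that $Q'$ is small.

Several ingredients are borrowed. The terms \emph{floor}, \emph{ceiling} and \emph{room},
the ratio that produces $H$, and the idea of playing a rotation of large order against
the bounded size of a turnover are from \cite{R1}. The same ratio is studied further in
\cite{R2,VV}. Formula \eqref{E:Weil} is Weil's \cite{Weil}, and our use of duality is the
familiar ``half lives, half dies'' argument; see \cite{Porti} for orbifolds. Deformations
supported on piecewise totally geodesic complexes were studied by Bart and Scannell
\cite{BS} and by Monroe \cite{Monroe}. Martin and Schillewaert \cite[Section 2]{MSch} also
deduce turnover boundary from rigidity, for a different class of groups and by
Ahlfors--Bers theory.

\section{Definitions, Notation and Background}\label{S:Defs}

Our conventions are those of \cite{R1}, and \cite{BMP} is a general reference. A
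\emph{turnover} is a sphere with three cone points. An \emph{orbifold disk} is a disk with
at most one cone point, so every simple closed curve on a turnover bounds one. As in
\cite[Section 2]{R1}, a \emph{triangle with mirrored sides} is a non-orientable
$2$--orbifold doubly covered by a turnover. (This includes the quotient of $\cT(m,m,n)$
by the reflection that exchanges two cone points.) A compact orientable $3$--orbifold is
\emph{small} if it is irreducible, its boundary consists of turnovers, and it contains no
essential orientable $2$--suborbifold. Here \emph{essential} means incompressible,
$\partial$--incompressible and not boundary parallel. An orbifold with cusps is small if
truncating the cusps gives a small orbifold.

Write $Q=\HH/\Gamma$ with $\Gamma<\PSL$ discrete. The immersion $f$ corresponds to a
triangle group $T\le\Gamma$ and a $T$--invariant plane $\Pi$, with $\cT=\Pi/T$. Since the
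pair $(T,\Pi)$ is determined up to conjugacy by $(p,q,r)$, \emph{we regard it as fixed,
while $\Gamma$ may vary}. Put
\[
\cP=\{\gamma\Pi:\gamma\in\Gamma\},\qquad X=\bigcup_{P\in\cP}P .
\]
Let $X_0$ be the component of $X$ containing $\Pi$, and let $\Gamma_0$ be its stabilizer,
so that $X_0=\Gamma_0\Pi$.

For $P\in\cP$, let $T_P\le\Gamma$ be the subgroup preserving $P$ and each of its sides. A
Fuchsian group containing a triangle group is a triangle group
\cite[Section 10.6]{Beardon}, so $P/T_P$ is a hyperbolic turnover. Two planes
\emph{cross} if they intersect in a line. If no two planes of $\cP$ crossed, then $f$
would cover an embedded copy of $\Pi/T_\Pi$ or of its quotient by a reflection. The
hypothesis of Theorem \ref{T:Main} therefore says that \emph{every plane of $\cP$ is
crossed by another}.

Besides Selberg's lemma and the classification of elementary discrete groups
\cite[Section 5.1]{Beardon}, we quote four standard facts.

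\begin{fact}[J\o rgensen \cite{Jorgensen}]\label{F:Jor}
If $a,b\in\PSL$ generate a discrete group and $|\tr^2a-4|+|\tr[a,b]-2|<1$, then that
group is elementary.
\end{fact}

\begin{fact}[Serre {\cite[Section I.6.5]{Serre}}]\label{F:Serre}
If a group $\langle a,b\rangle$ acts on a tree without inversions, and $a$, $b$ and $ab$
have finite order, then the group fixes a vertex.
\end{fact}

Let $\Gamma$ act on $\fg=\mathfrak{sl}_2(\mathbb{C})$ by the adjoint representation.
Suppose that $G\le\Gamma$ preserves a subcomplex $Z$ of a $\Gamma$--invariant
triangulation of $\HH$. We write $H^*(Z/G;\fg)$ for the cohomology of the
$G$--equivariant simplicial cochains on $Z$ with values in $\fg$.

\begin{fact}[{\cite[Section 3]{Porti}, \cite{Weil}}]\label{F:Dual}
If $O=Z/G$ is a compact orientable $n$--orbifold, then $H^i(O,\partial O;\fg)$ is dual to
$H^{n-i}(O;\fg)$. If $Z$ is connected and $O$ is a closed orientable $2$--orbifold of
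genus $g$ with $k$ cone points, then
\begin{equation}\label{E:Weil}
\dim H^1(O;\fg)=6g-6+2k+2\dim\fg^{G}.
\end{equation}
\end{fact}

The first assertion is Poincar\'e--Lefschetz duality in a finite manifold cover, which
exists by Selberg's lemma. For the second, the cochain complex has Euler characteristic
$3(2-2g)-2k$, because a cone point contributes one dimension instead of three, and both
$H^0$ and $H^2$ have the dimension of the fixed subspace $\fg^G$.

\begin{fact}\label{F:Top}
Let $M$ be a compact orientable $3$--orbifold that is finitely covered by a manifold and
whose interior has universal cover $\mathbb{R}^3$. Then $M$ is irreducible. A closed,
connected, orientable, incompressible $2$--suborbifold $S\subset M$ is
$\pi_1$--injective, and its lifts to the universal cover are planes. If $S$ cuts off a
suborbifold $W$ with $\pi_1(S)\to\pi_1(W)$ surjective, then $W\cong S\times[0,1]$.
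\end{fact}

The first two assertions are consequences of the equivariant sphere and loop theorems
\cite[Chapter 3]{BMP}. For the third, a finite regular manifold cover of $W$ is a product
by Stallings' theorem \cite[Chapter 10]{Hempel}, and the product structure can be chosen
invariant under the deck group \cite[Theorem 8.1]{MeeksScott}.

\section{Analysis of the Turnover and Its Complement}\label{S:Complement}

\subsection{Double Lines and Triple Points}
Apart from the uniformity of the constant $L$, parts (a) and (b) of the following lemma
are well known.

\begin{lemma}\label{L:Lines}
There is a constant $L$, independent of $\Gamma$, for which the following hold.
\begin{enumerate}
\item[(a)] The family $\cP$ is locally finite.
\item[(b)] If $\gamma\Pi$ crosses $\Pi$, with $\gamma\in\Gamma$, then the line
$\ell=\Pi\cap\gamma\Pi$ is the axis of a hyperbolic element of
$T\cap\gamma T\gamma^{-1}$ of translation length at most $L$.
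\item[(c)] Some plane of $\cP$ meets this line $\ell$ in exactly one point.
\end{enumerate}
\end{lemma}

\pf{L:Lines}
Fix hyperbolic elements $h_1,h_2\in T$ with different axes. If $\gamma\in\Gamma$ is close
enough to the identity, then each $\langle\gamma,h_i\rangle$ is elementary by Fact
\ref{F:Jor}. So $\gamma$ preserves both axes and, being close to the identity, fixes
their endpoints. Hence $\gamma=1$. The required closeness depends only on $h_1$ and
$h_2$. It follows that, for a fixed point $o\in\Pi$, the number of elements of $\Gamma$
that move $o$ by at most $R$ is bounded by some $m(R)$ independent of $\Gamma$.

Fix a torsion-free subgroup $T_1$ of finite index in $T$, and $D>0$ such that every point
of $\Pi$ is within $D$ of the orbit $T_1o$. A plane of $\cP$ that passes within $R$ of
$o$ is the image of $\Pi$ under an element moving $o$ by at most $R+D$. This proves (a).

For (b), let $m=m(2D)$ and place points $x_0,\dots,x_m$ along $\ell$ at intervals of
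$3D$. Choose $t_i,t_i'\in T_1$ with $t_io$ and $\gamma t_i'o$ within $D$ of $x_i$. Each of
the $m+1$ elements $t_i^{-1}\gamma t_i'$ moves $o$ by at most $2D$, so two of them
coincide, say for $i\ne j$. Then
\[
h=t_jt_i^{-1}=\gamma\,t_j't_i'^{-1}\gamma^{-1}
\]
lies in $T_1\cap\gamma T_1\gamma^{-1}$, and so preserves $\ell$. Also
$d(hx_i,x_j)\le 2D$, which gives $D\le d(hx_i,x_i)\le(3m+2)D$. Thus $h$ is hyperbolic
with axis $\ell$, and we may take $L=(3m+2)D$.

For (c), suppose that no $T$--translate of $\ell$ crosses $\ell$. The image of $\ell$ in
$\cT$ is then a simple closed geodesic missing the cone points, or an arc joining two
cone points of order $2$. The first would bound an orbifold disk, which is impossible
because $h$ has infinite order. The second is impossible because $\cT$ has at most one
cone point of order $2$. So $t\ell$ crosses $\ell$ for some $t\in T$, and the plane
$t\gamma\Pi$, which meets $\Pi$ in $t\ell$, has the required property.
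\done{L:Lines}

Note that when three planes have exactly one common point, their three lines of
intersection have linearly independent directions there.

\subsection{Rigidity of the Image}
Triangulate $\HH$ invariantly under $\Gamma$, with every plane of $\cP$ a subcomplex.

\begin{proposition}\label{P:Rigid}
$H^1(X/\Gamma;\fg)=0$.
\end{proposition}

\pf{P:Rigid}
Let $c$ be an equivariant $1$--cocycle on $X$. For $P\in\cP$ we have $\fg^{T_P}=0$, so
$H^0$ and $H^1$ of the turnover $P/T_P$ vanish by \eqref{E:Weil}. There is therefore a
unique $T_P$--equivariant $0$--cochain $s_P$ on $P$ with $\delta s_P=c|_P$. By
uniqueness, $\Gamma$ permutes these cochains.

Suppose that $P$ and $P'$ cross along $\ell$. On $\ell$, the difference $s_P-s_{P'}$ is a
constant $z(P,P')\in\fg$. By Lemma \ref{L:Lines}(b), this constant is fixed by a
hyperbolic element with axis $\ell$, so it is a complex multiple of the infinitesimal
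rotation about $\ell$. Let $P''\in\cP$ meet $\ell$ in a single point $x$. Evaluating at
$x$ gives
\[
z(P,P')+z(P',P'')+z(P'',P)=0 .
\]
The infinitesimal rotations about three independent lines through $x$ form a real basis
of $\mathfrak{so}(3)$, and hence a complex basis of
$\fg=\mathfrak{so}(3)\otimes\mathbb{C}$. So all three terms vanish. The $s_P$ thus agree
wherever they overlap, and they define an equivariant $0$--cochain on $X$ with coboundary
$c$.
\done{P:Rigid}

A \emph{chamber} is a component $C$ of $\HH-X$. It is the interior of a convex
polyhedron, namely the intersection of one open half-space for each $P\in\cP$. A
\emph{ceiling} of $C$ is a component $B$ of $\partial C$, always considered together with
$C$. We write $G_B$ for the subgroup of $\Gamma$ preserving both $B$ and $C$.

Let $N$ be a regular neighborhood of $f(\cT)$ in $Q$. It is a compact orientable
$3$--orbifold whose preimage in $\HH$ deformation retracts equivariantly to $X$ and meets
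each closed chamber in a collar of its boundary. Hence the components of $\partial N$ are
copies of the closed orientable $2$--orbifolds $B/G_B$, one for each $\Gamma$--orbit of
ceilings. In particular, there are finitely many such orbits. The two sides of $\cT$
together cover all of the $B/G_B$, so, summing over orbits,
\begin{equation}\label{E:Area}
\sum_B\Area(B/G_B)\le 2\Area(\cT).
\end{equation}

\begin{corollary}\label{C:Turnover}
For every ceiling $B$, either $G_B$ is finite or $B/G_B$ is a turnover.
\end{corollary}

\pf{C:Turnover}
In the exact sequence
\[
H^1(N;\fg)\longrightarrow H^1(\partial N;\fg)\longrightarrow H^2(N,\partial N;\fg),
\]
the first term vanishes by Proposition \ref{P:Rigid}, and the last is dual to the first.
So $H^1(B/G_B;\fg)=0$. By \eqref{E:Weil}, either $B/G_B$ is a sphere with at most three
cone points, or it is a torus without cone points and $\fg^{G_B}=0$. The group $G_B$ is a
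quotient of $\pi_1(B/G_B)$, so it is finite if $B/G_B$ is a sphere with fewer than three
cone points. It is also finite in the torus case, since an infinite abelian subgroup of
$\PSL$ fixes a nonzero vector of $\fg$.
\done{C:Turnover}

\subsection{The Shape of a Chamber}\label{SS:Shape}
Fix a ceiling $B$ of a chamber $C$, and put $G=G_B$. We first find a $G$--invariant round
sphere, horosphere or plane $Y\subset C$.

If $G$ is infinite, then Corollary \ref{C:Turnover} gives $G=\langle a,b\rangle$ with
$a$, $b$ and $ab$ elliptic. Let $x$ be a fixed point of $ab$. The point $bx=a^{-1}x$
differs from $x$, since $G$ has no fixed point in $\HH$. The axes of $a$ and $b$ both lie
in the plane bisecting $x$ and $bx$, and they are disjoint. So either they share an ideal
endpoint, in which case $G$ preserves the horospheres centered there, or they are both
perpendicular to a plane, which $G$ preserves. The action of $G$ on such a horosphere or
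plane is cocompact. Otherwise $G$ would be a free product of cyclic groups, and Fact
\ref{F:Serre} would make it finite. We thus have three cases.

\smallskip
\emph{Case 1: $G$ is finite.} Then $G$ fixes a point of the convex set $C$. Let $Y$ bound
a small ball in $C$ about this point.

\smallskip
\emph{Case 2: $G$ acts cocompactly on horospheres.} Put their center at $\infty$ in the
upper half-space model. Then $C$ contains a horizontal lattice of points, which lies on
one side of each $P\in\cP$. So the planes of $\cP$ are hemispheres of bounded radius, and
$C$ lies above them. Let $Y$ bound a closed horoball in $C$ centered at $\infty$.

\smallskip
\emph{Case 3: $G$ acts cocompactly on a plane $Y$.} A $G$--orbit in $C$ accumulates on
the whole circle at infinity of $Y$, so $Y\subset\overline{C}$. Hence no plane of $\cP$
crosses $Y$. It follows that $Y\notin\cP$, so $Y$ is disjoint from $X$ and $Y\subset C$.
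In this case we call $Y$ the \emph{floor} of $B$.

\smallskip
In each case the connected surface $B$ lies on one side of $Y$, which is the outside in
Cases 1 and 2. A normal ray from $Y$ into that side starts in the open convex set $C$, so
it meets $\partial C$ at most once. Normal projection $B\to Y$ is therefore injective.
Its image is open by invariance of domain, and closed because $B/G$ is compact. So it is
a $G$--equivariant homeomorphism. In particular, $Y/G$ is a Euclidean turnover in Case 2
and a hyperbolic turnover in Case 3.

Let $\rho$ denote, in the three cases respectively, the distance from the center of $Y$,
a Busemann function, or the signed distance from $Y$, always increasing from $Y$ toward
$B$. The metric of $\HH$ takes the form
\begin{equation}\label{E:Metric}
d\rho^2+w(\rho)^2dy^2,\qquad w(\rho)=\sinh\rho,\quad e^{\rho},\quad\cosh\rho,
\end{equation}
where $dy^2$ is a constant multiple of the metric of $Y$. We have shown that $B$ is the
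graph $\rho=u(y)$ of a bounded $G$--invariant function on $Y$. The \emph{room} $R_B$ is
the region $\rho<u(y)$ in Cases 1 and 2, where it equals $C$. In Case 3 it is the region
$0<\rho<u(y)$, which is the part of $C$ on the same side of $Y$ as $B$. The stabilizer of
$R_B$ in $\Gamma$ is $G$. In Case 3, $G$ is also the full subgroup of $\Gamma$ preserving
$Y$ and each of its sides.

\subsection{The Turnover Core}\label{SS:Core}
\emph{No floor meets a room.} Indeed, a floor is disjoint from $X$, so if it met $R_B$ it
would lie in $C$. But $\rho$ is bounded above on $C$, and it is unbounded above on every
geodesic plane that meets $R_B$. In particular, two floors cannot cross, so distinct
floors are disjoint.

There are finitely many orbits of floors, and each floor has a cocompact stabilizer.
Their images in $Q$ therefore form a finite family $\{\cT_i\}$ of disjoint, embedded,
totally geodesic $2$--orbifolds, all disjoint from $f(\cT)$. The image of the floor $Y$
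of $B$ is the hyperbolic turnover $Y/G_B$, unless some element of $\Gamma$ exchanges the
sides of $Y$. In that case it is a triangle with mirrored sides, doubly covered by
$Y/G_B$.

Let $V$ be the union of $X_0$ and the rooms whose ceilings lie in $X_0$. This set is open
and connected, it meets no floor, and its frontier is a union of floors. So it is a
component of the complement of the floors, and $\overline{V}$ is convex. Since
$V\cap X=X_0$, the stabilizer of $V$ is $\Gamma_0$. Thus
\[
Q'=V/\Gamma_0 ,
\]
and $Q'-f(\cT)$ is the disjoint union of the quotients $R_B/G_B$, one for each orbit of
ceilings. The metric closure of $Q'$ is $\overline{V}/\Gamma_0$. Its boundary consists of
the totally geodesic turnovers $Y/G_B$ of Case 3, and its cusps are those of Case 2.

\section{The Volume of a Room}\label{S:Volume}

\begin{lemma}\label{L:Volume}
In Cases 1 and 2, $\Vol(R_B/G_B)<\frac12\Area(B/G_B)$. In Case 3,
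$\Vol(R_B/G_B)<\frac H2\Area(B/G_B)$ and $\Area(Y/G_B)<\Area(B/G_B)$.
\end{lemma}

\pf{L:Volume}
Let $dA$ be the area element of $dy^2$. By \eqref{E:Metric}, the graph $B$ has area
element $w(u)\sqrt{w(u)^2+|\nabla u|^2}\,dA$. The function $u$ is not constant, because
$B$ is piecewise totally geodesic and is not a plane. Therefore
\[
\Area(B/G_B)>\int_{Y/G_B}w(u)^2\,dA ,
\]
which already gives the last assertion. The volume of $R_B/G_B$ is the integral over
$Y/G_B$ of the left side of the appropriate one of the relations
\[
\int_0^u\sinh^2\rho\,d\rho\le\tfrac12\sinh^2u,\qquad
\int_{-\infty}^ue^{2\rho}\,d\rho=\tfrac12e^{2u},\qquad
\int_0^u\cosh^2\rho\,d\rho\le\tfrac H2\cosh^2u .
\]
The first holds because $\sinh^2\rho\le\sinh\rho\cosh\rho$, and the third is Lemma
\ref{L:H} below.
\done{L:Volume}

\section{Smallness of the Turnover Core}\label{S:Small}

Remove from $\overline{V}$ the open horoballs of Case 2, chosen equivariantly, and call
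the result $\tilde M$. Then $M=\tilde M/\Gamma_0$ is a compact orbifold bounded by
turnovers. The interior of $\tilde M$ is homeomorphic to the convex open set $V$. So
$\tilde M$ is the universal cover of $M$, and Fact \ref{F:Top} applies by Selberg's
lemma.

\begin{proposition}\label{P:Small}
The orbifold $M$ is small.
\end{proposition}

\pf{P:Small}
Since $M$ is irreducible, it suffices to show that a connected, orientable,
incompressible, properly embedded $2$--suborbifold $S$ is boundary parallel. If
$\partial S\neq\emptyset$, then an innermost curve of $\partial S$ bounds an orbifold
disk in $\partial M$. By incompressibility $S$ is itself an orbifold disk, and by
irreducibility it is boundary parallel. So assume that $S$ is closed.

The lifts of $S$ are disjoint, properly embedded planes, and they cut $\tilde M$ into
simply connected regions. These regions are the vertices of a tree, with one edge for
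each lift. The group $\Gamma_0$ acts on this tree without inversions and transitively on
edges. By Fact \ref{F:Serre}, each $T_P$ with $P\subset X_0$ preserves a region.

\emph{We claim that if $P,P'\subset X_0$ cross, and $T_P,T_{P'}$ preserve regions $U,U'$,
then $U=U'$.} Since $U$ is simply connected, there is a continuous map
$\phi\colon P\to U$ that is equivariant for a torsion-free subgroup of finite index in
$T_P$. By cocompactness, $\phi$ moves points a bounded distance. Choose
$\phi'\colon P'\to U'$ in the same way, and let $\lambda\subset P$ be a line
perpendicular to $P\cap P'$. This line meets $P'$ once, transversely, and the distance
function is proper on $\lambda\times P'$. So during the geodesic homotopies from the
inclusions to $\phi|_\lambda$ and $\phi'$, all intersections stay in a compact subset of
$\lambda\times P'$, and the intersection number remains $1$ modulo $2$. Hence
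$\phi(\lambda)$ meets $\phi'(P')$, which proves the claim.

Every plane of $\cP$ is crossed by another, and $X_0$ is connected. By the claim, each
$T_P$ with $P\subset X_0$ preserves exactly one region, and this region is the same for
all $P$. Since $\Gamma_0$ permutes the groups $T_P$ by conjugation, it preserves this
region too. Every edge of the tree is then incident to the corresponding vertex. Any
other region is therefore adjacent to a single lift of $S$ and has the same stabilizer as
that lift. Its closure projects to a suborbifold $W$, cut off by $S$, with
$\pi_1(S)\to\pi_1(W)$ surjective. By Fact \ref{F:Top}, $S$ is boundary parallel.
\done{P:Small}

\section{Bounding the Orders of the Cone Points}\label{S:Orders}

\begin{proposition}\label{P:Orders}
Let $Y$ be the floor of a ceiling $B$. If $Y/G_B$ has a cone point of order $n\ge10$,
then $n\in\{p,q,r,2p,2q,2r\}$.
\end{proposition}

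\pf{P:Orders}
We first show that the turnover $\Pi/T_\Pi$ has a cone point of order $n$. Let $A$ be the
rotation axis, perpendicular to $Y$, that gives the cone point of $Y/G_B$. Every rotation
about $A$ in $\Gamma$ preserves $Y$ and its sides, so these rotations form a cyclic group
of order exactly $n$. Let $\gamma$ be the one through the angle $2\pi/n$. The axis $A$
meets $B$ and is not contained in $X$. After translating by an element of $\Gamma$, we
may assume that it meets $\Pi$ in a single point $x$.

The point $x$ lies in one of the $(p,q,r)$--triangles that tile $\Pi$. By Lemma
\ref{L:Triangle} below, this triangle has a vertex $v$, with angle $\alpha$, such that
$\sin^2\alpha\,\cosh^2d(x,v)\le\frac32$. Let $t\in T$ be the rotation through $2\alpha$
about the normal to $\Pi$ at $v$. If $\delta$ is the complex distance between the axes of
$\gamma$ and $t$, then the usual commutator formula (see \cite{GM}) reads
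\[
|\tr[\gamma,t]-2|=4\sin^2(\pi/n)\,\sin^2\alpha\,|\sinh\delta|^2 ,
\]
with $\delta=0$ if the axes share an endpoint. Since
$|\sinh\delta|\le\cosh(\operatorname{Re}\delta)\le\cosh d(x,v)$ and
$4\sin^2(\pi/10)<\frac25$, we obtain
\[
|\tr^2\gamma-4|+|\tr[\gamma,t]-2|\le 4\sin^2(\pi/n)\left(1+\tfrac32\right)<1 .
\]
By Fact \ref{F:Jor}, $\langle\gamma,t\rangle$ is elementary. An elementary discrete group
preserves the axis of any of its rotations of order at least $7$, so $tA=A$. Hence $t$
fixes $x=A\cap\Pi$, and $x=v$. The only line through $v$ that is transverse to $\Pi$ and
preserved by $t$ is the normal line. So $A$ is perpendicular to $\Pi$, and $\Pi/T_\Pi$ is
a hyperbolic turnover with cone orders $l,m,n$, where we may take $l\ge2$ and $m\ge3$.

Now suppose that $n\notin\{p,q,r,2p,2q,2r\}$, and let $\nu$ be the degree of the covering
$\cT\to\Pi/T_\Pi$. Over the cone point of order $n$, let there be $c$ cone points and $s$
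smooth points. The former have local degree at least $3$, by our supposition, and the
latter have local degree $n$. Thus
\[
\nu\ge 3c+10s .
\]
The remaining $3-c$ cone points of $\cT$ lie over the cone points of orders $l$ and $m$,
say $j$ and $j'$ of them respectively. These two fibers have at most $j+(\nu-j)/2$ and
$j'+(\nu-j')/3$ points. By the Riemann--Hurwitz formula, the three fibers together have
$\nu+2$ points. Therefore
\[
\nu+2\le\tfrac56\nu+\tfrac23(3-c)+c+s,\qquad\text{that is,}\qquad \nu\le 2c+6s .
\]
The two bounds on $\nu$ force $c=s=0$, which is absurd.
\done{P:Orders}

\section{Proof of the Main Theorem}\label{S:Proof}

Take the family $\{\cT_i\}$ of Section \ref{SS:Core}, which satisfies (1). Each member is
the image of a floor, and every hyperbolic turnover has area at least $\pi/21$. By Lemma
\ref{L:Volume} and \eqref{E:Area}, there are fewer than $42\Area(\cT)/\pi$ members, which
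is (2). Each $\cT_i$ is a turnover $Y/G_B$ or is doubly covered by one, so (3) and (4)
follow from Proposition \ref{P:Orders}. The first assertion of (5) is Proposition
\ref{P:Small}. Since $H>1$, Lemma \ref{L:Volume} and \eqref{E:Area} give
\[
\Vol(Q')=\sum_B\Vol(R_B/G_B)<\frac H2\sum_B\Area(B/G_B)\le H\cdot\Area(\cT).
\]
If the boundary is empty, then Case 3 does not occur, and $H$ may be replaced by $1$.

It remains to prove finiteness. The set $\overline{V}$ is convex, and in each of the
three cases a room lies in the closed convex hull of its ceiling. So $\overline{V}$ is
the closed convex hull of $\Gamma_0\Pi$, and $Q'$ is determined by the subgroup
$\Gamma_0<\PSL$. We show that only finitely many subgroups occur. Let
\[
K=\{\gamma\in\Gamma:\gamma\Pi\text{ crosses }\Pi\}\subset\Gamma_0 .
\]
Given $\gamma\in\Gamma_0$, there is a chain of planes $\gamma_0\Pi,\dots,\gamma_k\Pi$,
each crossing the next, with $\gamma_0=1$ and $\gamma_k=\gamma$. Each
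$\gamma_{i-1}^{-1}\gamma_i$ lies in $K$, so $K$ generates $\Gamma_0$. As $K$ is a union of
double cosets $T\gamma T$, it suffices to show that these belong to a finite list that is
independent of $\Gamma$.

Consider the axes of the hyperbolic elements of $T$ of translation length at most $L$.
They form a locally finite family of lines in $\Pi$. Call a pair of linearly independent
unit vectors at a point of $\Pi$ a \emph{corner} if each vector is tangent to one of
these lines. There are finitely many $T$--orbits of corners, and we fix a set $F$ of
representatives. None of this depends on $\Gamma$.

Let $\gamma\in K$. By Lemma \ref{L:Lines}(c), there is $\gamma'\in\Gamma$ such that
$\Pi$, $\gamma\Pi$ and $\gamma'\Pi$ have exactly one common point. At this point, choose
unit vectors $e_1,e_2,e_3$ along $\Pi\cap\gamma\Pi$, $\Pi\cap\gamma'\Pi$ and
$\gamma\Pi\cap\gamma'\Pi$. By Lemma \ref{L:Lines}(b), the pairs
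\[
(e_1,e_2),\qquad\gamma^{-1}(e_1,e_3),\qquad\gamma'^{-1}(e_2,e_3)
\]
are corners. Translating the whole configuration by an element of $T$, and multiplying
$\gamma$ on the right by another, we may arrange that the first two lie in $F$. The
angles that $e_3$ makes with $e_1$ and $e_2$ are angles of corners, and these two angles
determine $e_3$ up to two choices. So there are finitely many possibilities for both
$(e_1,e_3)$ and $\gamma^{-1}(e_1,e_3)$. An orientation-preserving isometry is determined
by its effect on two independent vectors at a point, so there are finitely many
possibilities for $\gamma$. This completes the proof.
\done{T:Main}

\section{Calculations}\label{S:Calcs}

We finish with the two elementary estimates used above. The first is the computation by
which $H$ arises in \cite{R1}.

\begin{lemma}\label{L:H}
For $u\ge0$, we have $\int_0^u\cosh^2\rho\,d\rho\le\frac H2\cosh^2u$.
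\end{lemma}

\pf{L:H}
The integral divided by $\cosh^2u$ is $\frac12(\tanh u+u\sech^2u)$, which has derivative
$(1-u\tanh u)\sech^2u$. Its maximum is therefore at $u=H$, where it equals
$\frac12\bigl(H^{-1}+H(1-H^{-2})\bigr)=\frac H2$.
\done{L:H}

\begin{lemma}\label{L:Triangle}
For every point $x$ of a compact hyperbolic triangle, there is a vertex $v$, with angle
$\alpha$, such that $\sin^2\alpha\,\cosh^2d(x,v)\le\frac32$.
\end{lemma}

\pf{L:Triangle}
Let $I$ be the incenter and $\sigma$ the inradius. The segments from $I$ to the vertices
and to the points of tangency cut the triangle into three congruent pairs of right
triangles. Each has a leg of length $\sigma$, an angle $\alpha_i/2$ at a vertex $v_i$,
and an angle $\beta_i<\pi/2$ at $I$, where
\[
\beta_1+\beta_2+\beta_3=\pi,\qquad\cos(\alpha_i/2)=\cosh\sigma\,\sin\beta_i .
\]
Number the vertices so that $x$ lies in a right triangle at $v=v_1$, and put
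$\alpha=\alpha_1$. Each $\beta_i$ is less than $\beta=\arcsin(\sech\sigma)$, so
$\beta_1>\pi-2\beta$ and
\[
\cos(\alpha/2)>\cosh\sigma\,\sin2\beta=2\tanh\sigma .
\]
With $k=\cos^2(\alpha/2)<1$, this gives $\sinh^2\sigma<k/(4-k)<k/3$. Finally,
$d(x,v)\le d(I,v)$ and $\sinh d(I,v)=\sinh\sigma/\sin(\alpha/2)$, so
\[
\sin^2\alpha\,\cosh^2d(x,v)\le 4k(1-k)+4k\sinh^2\sigma<4k-\tfrac83k^2\le\tfrac32 .
\]
\done{L:Triangle}

\end{document}
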